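\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bb}{\mathbf b}
\newcommand{\LL}{\mathcal L_\hbar}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\EE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\OB}{\mathcal O_{\mathscr B}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Opw}{\operatorname{Op}^w_\hbar}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hess}{\operatorname{Hess}}

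\begin{document}

\title{Bohr--Sommerfeld rules for magnetic wells in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the semiclassical Laplacian on $\R^3$ with a confining, non-vanishing magnetic field. We prove that all its eigenvalues below $\beta\hbar$, with $\beta$ independent of $\hbar$, are obtained modulo $\OO(\hbar^\infty)$ by quantizing the three adiabatic invariants of a charged particle. If the intensity of the field has a unique and non-degenerate minimum, this holds for every $\beta$ in a fixed interval above the minimum. Under two geometric conditions it holds in windows that may contain any finite number of Landau levels. We deduce a Weyl law with an optimal remainder.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and context}
Let $\LL=(-i\hbar\nabla-\bA)^2$, and suppose that the intensity $b$ of the magnetic field has a positive minimum $b_0$. The spectrum of $\LL$ then starts near $b_0\hbar$, and the natural problem is to describe it in a window $(-\infty,\beta\hbar]$ with $\beta>b_0$ fixed. In dimension two this was done by Raymond and V\~u Ng\d{o}c \cite{RVN} and by Helffer and Kordyukov \cite{HK15}, who reduced the problem to one-dimensional operators.

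In dimension three the particle also travels along the field lines. Helffer and Kordyukov \cite{HK13} constructed quasimodes, indexed by three fixed integers, at a non-degenerate minimum $q_0$ of $b$. Their expansions involve the constants
\begin{equation}\label{sigmatheta}
\sigma=\frac{\Hess_{q_0}b\,(\bB,\bB)}{2b_0^2},\qquad
\theta=\Big(\frac{\det\Hess_{q_0}b}{\Hess_{q_0}b\,(\bB,\bB)}\Big)^{1/2}.
\end{equation}
The main theorem of Helffer, Kordyukov, Raymond and V\~u Ng\d{o}c \cite{HKRV} determines, modulo $\OO(\hbar^\infty)$, all the eigenvalues below
\begin{equation}\label{oldwindow}
b_0\hbar+c\,\sigma^{1/2}\hbar^{3/2},\qquad c<3 .
\end{equation}
There are $\OO(\hbar^{-1/2})$ of them. Morin \cite{Mo} extended this analysis to fields of constant rank on manifolds. In both papers the spectrum below $\beta\hbar$, for $\beta$ close to $b_0$, is reduced to that of operators with several degrees of freedom. The further reduction to one degree of freedom is obtained only below $b_0\hbar+\OO(\hbar^{1+\delta})$, with $\delta>0$. The reason is that their second normal form is a Taylor expansion at the minimum of $b$ on each field line, so that it only applies to oscillations whose amplitude tends to zero. The resulting windows contain a vanishing proportion of the eigenvalues below $\beta\hbar$, whose number is of order $\hbar^{-3/2}$.

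The present paper removes this restriction. We treat longitudinal oscillations of fixed amplitude, and we obtain a quantization rule for every eigenvalue below $\beta\hbar$. The rule involves the magnetic moment, the longitudinal invariant and the flux invariant of plasma physics \cite{NT,BS}.

Several of our tools come from earlier work. The first normal form is that of \cite{HKRV} (see also \cite{RVN,Iv98}), which we carry out on a whole sublevel set of $b$. Averaging an operator along a periodic flow goes back to Weinstein \cite{We}. Karasev \cite{Ka} used action variables for slow--fast quantum systems and computed the first correction to the effective Hamiltonian. For one degree of freedom, Bohr--Sommerfeld rules to all orders are classical \cite{HR,CdV05,Ca}. What we add is a normal form to all orders with two Planck constants, valid uniformly from the bottom of the well up to a fixed energy, and the proof that it accounts for the whole spectrum in the window.

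\subsection{Magnetic geometry}
Let $\bA\in\mathcal C^\infty(\R^3,\R^3)$. We write
\[
\alpha=\sum_j A_j\,dq_j,\qquad \bB=\nabla\times\bA,\qquad b=|\bB|,\qquad \bb=\bB/b .
\]
The form $d\alpha$ is the interior product of the Euclidean volume form with $\bB$. On a surface transverse to $\bB$ it induces an area form, and area then means magnetic flux. Field lines are parametrized by arc length $s$, and we set $b'=\bb\cdot\nabla b$ and $b''=\bb\cdot\nabla b'$.

\subsection{Confinement assumptions and discrete spectrum}
\begin{hyp}\label{H1}
We have $0<b_0:=\inf b<b_\infty:=\liminf_{|q|\to\infty}b(q)\le+\infty$, and $|\nabla\bB|\le Cb^{3/2}$ on $\R^3$.
\end{hyp}
This is implied by the standing assumptions of \cite{HKRV}. It gives the estimate
\begin{equation}\label{lower}
(1-C\hbar^{1/2})\,\hbar\int b|\psi|^2\,dq\le\langle\LL\psi,\psi\rangle ,
\end{equation}
which is a variant of a result of \cite{HM} and is proved in Section \ref{sec.red1}. By Persson's theorem \cite{Pe}, if $e<b_\infty$ and $\hbar$ is small, the spectrum below $e\hbar$ is discrete. We denote the eigenvalues, repeated according to multiplicity, by $\lambda_1(\hbar)\le\lambda_2(\hbar)\le\cdots$.

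Fix $\beta_*\in(b_0,b_\infty]$ and put $\Omega=\{b<\beta_*\}$. The sets $K_e=\{b\le e\}$ are compact for $e<\beta_*$.

\begin{hyp}\label{H2}
We have $b''>0$ on $\Gamma:=\{q\in\Omega:\ b'(q)=0\}$.
\end{hyp}
Then $\Gamma$ is a surface transverse to $\bB$, and each field line of $\Omega$ meets it exactly once (Lemma \ref{lines}). Let $b(Y,s)$ be the intensity along the line issued from $Y\in\Gamma$. The longitudinal invariant is
\begin{equation}\label{defJ}
\mathsf J(Y,e)=\frac2\pi\int\big(e-b(Y,s)\big)_+^{1/2}\,ds,\qquad b(Y,0)\le e<\beta_* .
\end{equation}
Let $J\mapsto G(Y,J)$ be the inverse function of $e\mapsto\mathsf J(Y,e)$. By Lemma \ref{action}, $G$ is smooth up to $J=0$, where it equals $b_{|\Gamma}$.

\begin{hyp}\label{H3}
For each $J\ge0$ such that the domain of $G(\cdot,J)$ is not empty, this function has exactly one critical point, and this point is a non-degenerate minimum.
\end{hyp}
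For $J=0$ this implies that $b$ has a unique and non-degenerate minimum $q_0$. We define $\EE(J,\Phi)$, for $J,\Phi\ge0$, by
\begin{equation}\label{defE}
\text{the flux of $\bB$ through }\{Y\in\Gamma:\ G(Y,J)\le\EE(J,\Phi)\}\text{ equals }\pi\Phi ,
\end{equation}
with $\EE(J,0)=\min G(\cdot,J)$. This function is smooth, again by Lemma \ref{action}. We give $b(Y,s)$, $G$ and $\EE$ the value $+\infty$ outside their domains. For an integer $k\ge1$ we write $\kappa=2k-1$ and
\[
G_k(Y,J)=\kappa\,G(Y,\kappa^{-1/2}J),\qquad \EE_k(J,\Phi)=\kappa\,\EE(\kappa^{-1/2}J,\Phi).
\]
Assumptions \ref{H2} and \ref{H3} always hold near a non-degenerate minimum, and they may hold far above it.

\begin{proposition}\label{scope}
\begin{enumerate}[(a)]
\item Suppose that Assumption \ref{H1} holds and that $b$ has a unique and non-degenerate minimum. Then Assumptions \ref{H2} and \ref{H3} hold if $\beta_*$ is close enough to $b_0$, and
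\[
\EE(J,\Phi)=b_0+\sigma^{1/2}J+\tfrac\theta2\Phi+\OO(J^2+\Phi^2).
\]
\item Let $\varepsilon>0$, $r^2=q_1^2+q_2^2$ and $\bA=\cosh(\varepsilon q_3)\,r^{-2}(e^{r^2/2}-1)\,(-q_2,q_1,0)$. Then $b_0=1$, and the three assumptions hold with $\beta_*=1+\varepsilon^{-2}$.
\end{enumerate}
\end{proposition}

\subsection{Informal description of the results}
Throughout the paper, $h=\hbar^{1/2}$.

\subsubsection{First normal form}
We average the cyclotron motion and restrict to the $k$-th Landau level. The operator $\hbar^{-1}\LL$ becomes an operator with two degrees of freedom and principal symbol
\[
f_k(Y,s,v)=v^2+\kappa\,b(Y,s).
\]
The pair $(s,v)$ is quantized with Planck constant $h$, and $Y\in\Gamma$ with Planck constant $h^2$.

\subsubsection{Second normal form}
For fixed $Y$, the motion in $(s,v)$ is periodic. The variable $Y$ is slower by a factor $h$, so this motion can be averaged to all orders in $h$, whatever its amplitude, and no small divisor appears. The result is a family of one-dimensional operators with principal symbols $G_k(\cdot,(2n-1)h)$. The symmetry $(v,h)\mapsto(-v,-h)$ eliminates the odd powers of $h$ from the corrections.

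\subsubsection{Third normal form}
The same procedure is applied to the variable $Y$, with $J$ as a parameter. It quantizes the flux, which takes the values $\Phi=(2m-1)\hbar$.

\subsection{A semiclassical eigenvalue estimate}
Our main result is the following.

\begin{theo}\label{main}
Suppose that Assumptions \ref{H1}, \ref{H2} and \ref{H3} hold, and let $b_0<\beta<E<\beta_*$. For each $k\ge1$ with $(2k-1)b_0\le E$, let $T_k$ be the compact set $\{\EE_k\le E\}$. There exist smooth real functions $F_k$ on $T_k\times[0,1]$, with
\[
F_k(J,\Phi,0)=(2k-1)\,\EE\Big(\frac{J}{\sqrt{2k-1}},\Phi\Big),
\]
such that the following holds. Let $\Lambda_1(\hbar)\le\Lambda_2(\hbar)\le\cdots$ be the list, with repetitions, of the numbers
\[
\hbar\,F_k\big((2n-1)\hbar^{1/2},\,(2m-1)\hbar,\,\hbar\big),
\]
where $k,n,m\ge1$ and $\big((2n-1)\hbar^{1/2},(2m-1)\hbar\big)\in T_k$. Then
\[
\lambda_j(\hbar)=\Lambda_j(\hbar)+\OO(\hbar^\infty),
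\]
uniformly over all $j$ for which one of these two numbers is at most $\beta\hbar$.
\end{theo}

Replacing $F_k$ by $\EE_k$, which is computed from $\bB$ by \eqref{defJ} and \eqref{defE}, gives all these eigenvalues up to $\OO(\hbar^2)$. Half-integer powers of $\hbar$ enter only through the first argument of $F_k$. With Proposition \ref{scope}(a), we obtain a statement that needs no assumption beyond those of \cite{HKRV}.

\begin{corollary}\label{local}
Suppose that Assumption \ref{H1} holds and that $b$ has a unique and non-degenerate minimum. There exist $\epsilon>0$ and a smooth function
\[
F(J,\Phi,\hbar)=b_0+\sigma^{1/2}J+\tfrac\theta2\Phi+\OO(J^2+\Phi^2+\hbar)
\]
such that the eigenvalues of $\LL$ below $(b_0+\epsilon)\hbar$ are, in the sense of Theorem \ref{main}, the numbers $\hbar F((2n-1)\hbar^{1/2},(2m-1)\hbar,\hbar)$.
\end{corollary}

\begin{rem}
Only $n=1$ contributes below the threshold \eqref{oldwindow}. The spectrum there is that of $\hbar F(\hbar^{1/2},\hbar^2D_x^2+x^2,\hbar)$, and a Taylor expansion of $F$ gives back the main theorem of \cite{HKRV}. For fixed $(k,n,m)$, a Taylor expansion of $F_k$ gives the leading terms found in \cite{HK13}. We do not compute the corrections $\partial_\hbar^jF_k(\cdot,\cdot,0)$, $j\ge1$, in closed form.
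\end{rem}

Let $\mathsf N(\LL,\lambda)$ be the number of eigenvalues not exceeding $\lambda$.

\begin{corollary}\label{weyl}
Under the assumptions of Theorem \ref{main}, uniformly for $e\le\beta$,
\[
\mathsf N(\LL,e\hbar)=\frac{\hbar^{-3/2}}{2\pi^2}\sum_{k\ge1}\int_{\R^3}b\,\big(e-(2k-1)b\big)_+^{1/2}\,dq+\OO(\hbar^{-1/2}).
\]
In this uniform estimate the remainder cannot be replaced by $o(\hbar^{-1/2})$.
\end{corollary}

The main term is the magnetic Weyl term of \cite{CdV86}. The usual sharp remainder for such operators is $\OO(\hbar^{-1})$; see \cite{Iv98}, and \cite{Iv10} for refinements based on the dynamics.

\begin{proof}
Let $\pi a_k(J,e)$ be the area of $\{G_k(\cdot,J)\le e\}$. By Theorem \ref{main}, $\mathsf N(\LL,e\hbar)$ lies between $N_0(e-C\hbar)$ and $N_0(e+C\hbar)$, where
\[
N_0(e)=\sum_{k,n}\Big\lfloor\frac{a_k((2n-1)h,e)}{2\hbar}+\frac12\Big\rfloor
=\frac1{2\hbar}\sum_{k,n}a_k((2n-1)h,e)+\OO(h^{-1}).
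\]
The last equality holds because only $\OO(h^{-1})$ terms are non-zero.

By Lemma \ref{action}, $a_k$ is smooth on the compact set $\{\EE_k(J,0)\le e\le E\}$. It vanishes for $e\le\EE_k(J,0)$, and $\EE_k(J,0)$ increases with $J$. So $a_k$ is Lipschitz, and $\partial_Ja_k(\cdot,e)$ has uniformly bounded variation. The midpoint rule then gives
\[
2h\sum_na_k((2n-1)h,e)=\int_0^\infty a_k(J,e)\,dJ+\OO(h^2).
\]
Since $dY\,ds=b\,dq$, we have
\[
\pi^2\int_0^\infty a_k(J,e)\,dJ=\operatorname{vol}\{f_k\le e\}=2\int b\,(e-\kappa b)_+^{1/2}\,dq .
\]
This quantity is Lipschitz in $e$, and the estimate follows.

For $e=b_0+\frac12\sigma^{1/2}h$ there is no eigenvalue below $e\hbar$, by Corollary \ref{local}. The main term is then of exact order $h^{-3}(e-b_0)^2$, that is, $h^{-1}$.
\end{proof}

\subsection{Organization of the paper}
Section \ref{sec.results} states three spectral reductions and derives Theorem \ref{main} from them. They are proved in Sections \ref{sec.1}, \ref{sec.2} and \ref{sec.3}. Proposition \ref{scope} is proved at the end of Section \ref{sec.3}. The appendix contains the facts we need about quantization with two Planck constants.

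\section{Statements of the main results}\label{sec.results}

From now on the three assumptions are in force. We fix $b_0<E<E'<E''<\beta_*$, and we let $k_*$ be the largest $k$ with $(2k-1)b_0\le E$. We also fix two smooth functions on $\R$, extended by continuity to $+\infty$:
\begin{itemize}
\item a non-decreasing function $\Theta$, with $\Theta(e)=e$ for $e\le E'$ and $\Theta(e)=c_\infty$ for $e\ge E''$, where $c_\infty\ge E'$ is a constant;
\item a function $\chi$, equal to $1$ near $(-\infty,E]$ and to $0$ near $[E',+\infty)$.
\end{itemize}
In Section \ref{sec.coord} we identify $\Gamma$, with its area form, with an open subset of $\R^2$.

We write $Y=(y,\eta)$ and $S=(s,v)$. The operator $\Op(a)$ on $L^2(\R^2)$ is the Weyl quantization of $a(Y,S)$ in which $\eta$ becomes $\hbar D_y$ and $v$ becomes $hD_s$. Let $\mathscr S$ be the set of formal series $p=\sum_{j\ge0}h^jp_j(Y,S)$ with smooth real coefficients, such that $p_0-c_\infty$ and all $p_j$, $j\ge1$, are supported in one compact set. For $p\in\mathscr S$, we denote by $\Op(p)$ the quantization of a real Borel sum with the same support property. It is well defined modulo $\OO(h^\infty)$ in norm. We say that $p$ is \emph{reversible} if $p_j(Y,s,-v)=(-1)^jp_j(Y,s,v)$ for all $j$.

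Let $\mu_j(A)$ be the min-max values of a self-adjoint operator $A$. For two $\hbar$-dependent operators, we write
\[
A\equiv B\quad\text{if}\quad\sup_{j\ge1}\big|\min(\mu_j(A),E)-\min(\mu_j(B),E)\big|=\OO(\hbar^\infty).
\]
This relation is transitive. It passes to direct sums when it holds uniformly for the summands.

\subsection{Normal forms and spectral reductions}

\begin{theo}\label{T1}
For $k\le k_*$ there exist reversible series $p^{[k]}\in\mathscr S$, with $p^{[k]}_0=\Theta(f_k)$, such that
\[
\hbar^{-1}\LL\equiv\bigoplus_{k\le k_*}\Op(p^{[k]}).
\]
\end{theo}

\begin{theo}\label{T2}
For $k\le k_*$ there exists a smooth real function $M_k(Y,J,\hbar)$ on $\R^2\times[0,\infty)\times[0,1]$, equal to $c_\infty$ outside a compact set, such that $M_k(\cdot,\cdot,0)=\Theta(G_k)$ and
\[
\Op(p^{[k]})\equiv\bigoplus_{n\ge1}\Opw M_k\big(\cdot,(2n-1)\hbar^{1/2},\hbar\big).
\]
\end{theo}

\begin{rem}
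The proofs of these two theorems use Assumption \ref{H3} only to know that $\Gamma$ is diffeomorphic to a plane.
\end{rem}

\begin{theo}\label{T3}
For $k\le k_*$ there exists a smooth real function $F_k(J,\Phi,\hbar)$ on $[0,\infty)^2\times[0,1]$, equal to $c_\infty$ outside a compact set, such that $F_k(\cdot,\cdot,0)=\Theta(\EE_k)$ and, uniformly for $J\ge0$,
\[
\Opw M_k(\cdot,J,\hbar)\equiv\operatorname{diag}\big(F_k(J,(2m-1)\hbar,\hbar)\big)_{m\ge1}.
\]
\end{theo}

\begin{proof}[Proof of Theorem \ref{main}]
By the three theorems, $\hbar^{-1}\LL\equiv D$, where $D$ is the diagonal operator with entries $F_k((2n-1)h,(2m-1)\hbar,\hbar)$. On $T_k$ we have $\Theta(\EE_k)=\EE_k$. Outside $T_k$ we have $F_k\ge E-C\hbar$. Since $\beta<E$, the entries that come from points outside $T_k$ do not affect the statement.
\end{proof}

\section{First normal form}\label{sec.1}

\subsection{Symplectic coordinates}\label{sec.coord}

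\begin{lemma}\label{lines}
Under Assumptions \ref{H1} and \ref{H2}, each maximal field line of $\Omega$ meets $\Gamma$ exactly once. If Assumption \ref{H3} also holds, then $\Omega$ is contractible, and it has global coordinates $\hat q$ such that $\hat q_1,\hat q_2$ are constant on field lines, $\hat q_3=s$, and $d\alpha=d\hat q_1\wedge d\hat q_2$.
\end{lemma}

\begin{proof}
Along a field line of $\Omega$, every critical point of $b$ is a strict local minimum. So there is at most one. Suppose there is none, and follow the line in the direction in which $b$ decreases. It stays in a compact set $K_e$, and $b$ converges. On the limit set, which is invariant under the flow, we have $b'=b''=0$. This contradicts Assumption \ref{H2}. Hence the flow of $\bb$ identifies $\Omega$ with an open subset of $\Gamma\times\R$ whose fibres are intervals containing $0$.

The function $b:\Gamma\to[b_0,\beta_*)$ is proper. By Assumption \ref{H3} its only critical point is a non-degenerate minimum. So $\Gamma$ is diffeomorphic to $\R^2$, with coordinates $(t_1,t_2)$ in which $d\alpha=\varrho\,dt_1\wedge dt_2$ and $\varrho>0$. Put $\hat q_1=\int_0^{t_1}\varrho(t,t_2)\,dt$ and $\hat q_2=t_2$, and extend these functions as constants along field lines. The identity $d\alpha=d\hat q_1\wedge d\hat q_2$ extends to $\Omega$, because $d\alpha$ is closed and has $\bb$ in its kernel.
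\end{proof}

In these coordinates the Euclidean metric satisfies $g_{33}=1$ and $\det g=b^{-2}$. Moreover $\alpha=\hat q_1d\hat q_2+d\phi$ for some function $\phi$. The map $\mathcal G\psi=e^{-i\phi/\hbar}b^{-1/2}\psi$ is unitary from $L^2(\Omega,dq)$ to $L^2(\Omega,d\hat q)$. It transforms $\LL$ into
\[
\hL=\sum_{i,j}P_i\,g^{ij}P_j+\hbar^2V,\qquad P=(\hbar D_1,\ \hbar D_2-\hat q_1,\ \hbar D_3),
\]
with $V$ smooth and real. We modify the coefficients outside $K_{E''}$ so that they are defined on $\R^3$ and constant outside a compact set, with $(g^{ij})$ positive definite. We define $R:L^2(\R^3,dq)\to L^2(\R^3,d\hat q)$ by $R\psi=\mathcal G(\chi(b)\psi)$.

As in the two-dimensional case \cite{HK15}, we make a linear symplectic change of variables:
\[
x_1=\hat q_1-\hat p_2,\quad \xi_1=\hat p_1,\qquad x_2=\hat q_2-\hat p_1,\quad \xi_2=\hat p_2,\qquad x_3=\hat q_3,\quad\xi_3=\hat p_3 .
\]
We omit the corresponding metaplectic operator from the notation. Put
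\[
z=(x_1,\xi_1),\qquad w=(x_1,\xi_1,\xi_3),\qquad X=(x_2,\xi_2,x_3)=(Y,s).
\]
The symbol of $P$ is $\varpi=(\xi_1,-x_1,\xi_3)$, and $\hat q=(\xi_2+x_1,x_2+\xi_1,x_3)$. We identify $X$ with the corresponding point of $\Sigma=\{w=0\}$, and with its position $\hat q=(\xi_2,x_2,x_3)$.

The Weyl symbol of $\hL$ is $H+\OO(\hbar^2)$, where $H=\sum g^{ij}(\hat q)\varpi_i\varpi_j$. The block $(g^{ij})_{i,j\le2}$ has determinant $g_{33}/\det g=b^2$, and its Schur complement is $1/g_{33}=1$. Completing the square, we find for $X$ near $K_E$
\begin{equation}\label{quadr}
H=\xi_3^2+b(X)\,\big|e^{L(X)}\big(z+\xi_3\,\mathsf a(X)\big)\big|^2+\OO(|w|^3).
\end{equation}
Here $\mathsf a(X)\in\R^2$, the matrix $L(X)$ is real, symmetric and traceless, and both depend smoothly on $X$.

\subsection{Semiclassical Birkhoff normal form}

\subsubsection{A filtration}
Let $\hat w_j=\Opw(w_j)$. Up to sign and order, these are the operators $P_j$. A \emph{word} is a product of the $\hat w_j$. Let $\Psi_N$ be the space of finite sums of operators $\hbar^\ell\Opw(a)W$, where $W$ is a word of length $r$ with $r+2\ell\ge N$, and $a\in S(1)$ has an expansion in integer powers of $\hbar$. The Leibniz rule gives
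\begin{equation}\label{filtr}
\Psi_N\Psi_M\subset\Psi_{N+M},\qquad \hbar^{-1}[\Psi_N,\Psi_M]\subset\Psi_{N+M-2}\quad(N+M\ge2).
\end{equation}
The symbol of $A\in\Psi_0$ has a Taylor series in $(w,\hbar)$, with coefficients smooth in $X$. We give $w$ degree $1$ and $\hbar$ degree $2$. By Taylor's formula, $A\in\Psi_N$ if and only if this series has valuation at least $N$.

Let $\mathsf W=\hbar^{-1}\sum_j\hat w_j^2$. For an $\hbar$-dependent family $u$, we write $u=\OB(h^r)$ if $\|\mathsf W^Nu\|=\OO(h^r)$ for all $N\ge0$. After rescaling by $h$, the usual estimates for the harmonic oscillator show that this is equivalent to $\|Wu\|=\OO(h^{r+N})$ for every $N$ and every word $W$ of length $N$. Thus $\Psi_N$ maps $\OB(h^r)$ into $\OB(h^{r+N})$. Since $\|\mathsf W^Nu\|^2\le\|u\|\,\|\mathsf W^{2N}u\|$,
\begin{equation}\label{interp}
u=\OB(h^r)\ \text{ and }\ \|u\|=\OO(h^{r'})\quad\Longrightarrow\quad u=\OB(h^{(r+r')/2}).
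\end{equation}
For functions of $(x_2,x_3)$ we use the same notation, with $\mathsf W=1+(hD_{x_3})^2$. Estimates without the index $\mathscr B$ refer to the $L^2$ norm.

We call $u$ \emph{confined} if $u=\OB(1)$ and if $Au=\OO(h^\infty)$ for every $A\in\Psi_0$ whose Taylor series vanishes for $X$ near $K_E$.

\begin{lemma}\label{conf}
Let $u=\OB(1)$.
\begin{enumerate}[(a)]
\item Suppose that $u=\Opw(\chi_1(X))u+\OO(h^\infty)$ for every $\chi_1\in\mathcal C_0^\infty(\R^3)$ equal to $1$ near $K_E$. Then $u$ is confined. The same holds with $\chi_1(\hat q)$ in place of $\chi_1(X)$.
\item If $u$ is confined and the Taylor series of $A\in\Psi_0$ has valuation at least $N$ near $K_E$, then $Au=\OB(h^N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=A\Opw(\chi_1)+A(1-\Opw(\chi_1))$, with $\chi_1$ supported in the neighbourhood of $K_E$ where the condition on $A$ holds. The first term belongs to $\Psi_N$, for every $N$ in case (a). The second maps $u$ to $\OB(h^\infty)$, by \eqref{interp}.
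\end{proof}

Let $\tau$ be a real, compactly supported symbol such that $T=\Opw(\tau)\in\Psi_2$, and put $U_t=e^{itT/\hbar}$. The flow $\phi^t$ of the principal part of $\tau$ fixes every point of $\Sigma$. We use Egorov's theorem \cite{Ro,Zw} in the following form. For $a\in S(1)$, the operator $U_t\Opw(a)U_t^*$ has a symbol in $S(1)$ with expansion $\sum_j\hbar^j(D_{j,t}a)\circ\phi^t$. The $D_{j,t}$ are differential operators, $D_{0,t}=1$, and $D_{1,t}=0$ if $\tau$ does not depend on $\hbar$.

This expansion extends to $A\in\Psi_0$, because $[T,A]$ has a symbol in $\hbar S(1)$ and
\[
U_tAU_t^*-A=\frac i\hbar\int_0^tU_{t'}[T,A]U_{t'}^*\,dt'.
\]
In particular $U_t\hat w_jU_t^*\in\Psi_1$. So conjugation by $U_t$ preserves each $\Psi_N$, uniformly for $|t|\le1$. It also preserves the vanishing of the Taylor series near $K_E$. Therefore $U_t$ preserves both the estimates $\OB(h^r)$ and confined families.

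\subsubsection{The normal form}
Let $\mathcal I_\hbar=\hbar^2D_{x_1}^2+x_1^2$.

\begin{proposition}\label{birk}
There exist a unitary operator $U$ and real functions $c_{\ell r\gamma}\in\mathcal C_0^\infty(\R^3_X)$ with the following properties. The operators $U$ and $U^*$ preserve the estimates $\OB$ and confined families. For $M\ge3$, put
\[
\mathcal N_M=\hbar^2D_{x_3}^2+\mathcal I_\hbar\Opw(\Theta(b))+\sum_{3\le2\ell+2r+\gamma<M}\hbar^\ell\,\mathcal I_\hbar^r\,\Opw(c_{\ell r\gamma}\xi_3^\gamma).
\]
Then $(U\hL U^*-\mathcal N_M)u=\OB(h^M)$ for every confined family $u$.
\end{proposition}

\begin{proof}
In the plane of the variable $z$, constant vector fields and traceless linear vector fields are Hamiltonian. So there are real functions $\tau_1,\tau_2$, quadratic in $w$ with coefficients depending on $X$, whose Hamilton equations for $z$ are $\dot z=-\xi_3\mathsf a(X)$ and $\dot z=-L(X)z$ respectively. Along both flows, $\dot X=\OO(|w|)$ and $\dot\xi_3=\OO(|w|^2)$.

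Cut off $\tau_1$ and $\tau_2$ outside a neighbourhood of $K_E\subset\Sigma$, and conjugate $\hL$ successively by their propagators at time one. By \eqref{quadr} and Egorov's theorem, we obtain an operator $A\in\Psi_2$ whose Taylor series near $K_E$ is
\[
H^0+\text{terms of degree}\ge3,\qquad H^0=\xi_3^2+b(X)|z|^2 .
\]

We now apply the formal procedure of \cite[Section 3.2]{HKRV}, which only requires $b>0$. If $\tau'$ is homogeneous of degree $N\ge3$, its Moyal bracket with $H^0$ satisfies
\[
\tfrac i\hbar[\tau',H^0]=b\,\{\tau',|z|^2\}+\text{terms of degree}>N .
\]
Every real homogeneous term is the sum of a term invariant under rotations of $z$ and a term in the range of $\{\cdot,|z|^2\}$. By induction on the degree, there is a real series $\tau$ of valuation at least $3$ such that $\exp(\frac i\hbar\ad_\tau)$ makes the Taylor series of $A$ rotation invariant near $K_E$. We rewrite the powers of $|z|^2$ in terms of its Moyal powers. This defines the functions $c_{\ell r\gamma}$, which we cut off outside a neighbourhood of $K_E$.

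Let $T\in\Psi_3$ quantize a real, compactly supported Borel sum of $\tau$ near $K_E$. By Taylor's formula in $t$ and \eqref{filtr},
\[
e^{iT/\hbar}Ae^{-iT/\hbar}-\sum_{j<N}\frac1{j!}\Big(\frac i\hbar\ad_T\Big)^jA\in\Psi_{N+2}.
\]
Let $U$ be the product of the three propagators. Then $U\hL U^*-\mathcal N_M$ has valuation at least $M$ near $K_E$, and Lemma \ref{conf}(b) applies.
\end{proof}

Let $\mathsf e_k$ be the normalized eigenfunction of $\mathcal I_\hbar$ for the eigenvalue $\kappa\hbar$, and put $\xi_3=hv$. On functions of the form $\mathsf e_k\otimes\varphi$, the operators $\hbar^{-1}\mathcal N_M$ act by the quantizations $\Op$ of the successive truncations of
\begin{equation}\label{ptilde}
\tilde p^{[k]}=v^2+\kappa\,\Theta(b)+\sum_{2\ell+2r+\gamma\ge3}h^{2\ell+2r+\gamma-2}\,\kappa^rc_{\ell r\gamma}(Y,s)\,v^\gamma .
\end{equation}
This series is reversible, since the powers of $h$ and $v$ in each term have the same parity. We define
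\[
p^{[k]}=\Theta(f_k)+\chi(f_k)\big(\tilde p^{[k]}-\tilde p^{[k]}_0\big).
\]
This is a reversible element of $\mathscr S$. The two series coincide near the compact set
\[
\{f_k\le E\}=\{p_0^{[k]}\le E\}=\{\tilde p_0^{[k]}\le E\}.
\]

\subsection{Spectral reduction to the first normal form}\label{sec.red1}

\subsubsection{Microlocalization estimates}
We first prove \eqref{lower}. Let $\mathbf P=-i\hbar\nabla-\bA$, so that $\mathbf P\times\mathbf P=i\hbar\bB$. Take the scalar product with $\bb$ and integrate by parts. Using $|\bar a\times a|\le|a|^2$ for $a\in\mathbb C^3$, and $|\nabla\bb|\le Cb^{1/2}$, we get for $\psi\in\mathcal C_0^\infty$
\[
\hbar\|b^{1/2}\psi\|^2\le\|\mathbf P\psi\|^2+C\hbar\|\mathbf P\psi\|\,\|b^{1/2}\psi\| .
\]
This implies \eqref{lower}, which extends to the form domain by density.

\begin{lemma}\label{loc}
Let $\LL\psi=\hbar\lambda\psi$, with $\|\psi\|=1$ and $\lambda\le E$. Then $\chi(b)\psi=\psi+\OO(h^\infty)$, the family $u=R\psi$ is confined, and $(\hL-\hbar\lambda)u=\OB(h^\infty)$. The estimates are uniform in $(\lambda,\psi)$.
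\end{lemma}

\begin{proof}
Let $\chi_2$ be smooth, real, constant near infinity and zero near $K_E$. We have
\[
\|\mathbf P(\chi_2\psi)\|^2=\hbar\lambda\|\chi_2\psi\|^2+\hbar^2\|\psi\nabla\chi_2\|^2 .
\]
With \eqref{lower}, this gives $\|\chi_2\psi\|\le Ch\|\psi\nabla\chi_2\|$. Iterating with nested cutoffs, we get $\chi_2\psi=\OO(h^\infty)$. By interior elliptic regularity, all derivatives of $\psi$ are $\OO(h^\infty)$ on compact sets disjoint from $K_E$. Hence $(\hL-\hbar\lambda)u=\OB(h^\infty)$.

By Lemma \ref{conf}(a), it remains to prove that $u=\OB(1)$. Let $m_N$ be the maximum of $\|Wu\|$ over the words of length $N$. Suppose that $m_r=\OO(h^r)$ for $r\le N$, and let $W$ have length $N$. The commutator $[\hL,W]$ is a sum of terms $\hbar^\ell a(\hat q)W'$, where $a$ is bounded, $\ell\ge1$, and $W'$ is a word of length $r\le N+1$ with $r+2\ell\ge N+2$. Therefore
\[
\sum_j\|\hat w_jWu\|^2\le C\big(\langle\hL Wu,Wu\rangle+C\hbar^2m_N^2\big)\le C'\big(h^{2N+2}+h^{N+2}m_{N+1}\big).
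\]
Taking the maximum over $W$ gives $m_{N+1}=\OO(h^{N+1})$.
\end{proof}

\subsubsection{Proof of Theorem \ref{T1}}
Put $B=\bigoplus_{k\le k_*}\Op(p^{[k]})$. We transfer eigenfunctions in both directions.

\emph{From $\LL$ to $B$.} Let $\psi$ be as in Lemma \ref{loc}, and put $u=UR\psi$. By Proposition \ref{birk},
\begin{equation}\label{qm}
(\hbar^{-1}\mathcal N_M-\lambda)u=\OB(h^{M-2})\qquad\text{for all }M\ge3 .
\end{equation}
Write $u=\sum_{k\le k_*}\mathsf e_k\otimes\varphi_k+u'$, where $u'$ is the component on the levels $k>k_*$. The projections on the levels commute with $\mathsf W$ and with $\mathcal N_M$. So each component is $\OB(1)$ and satisfies \eqref{qm}.

On the levels $k>k_*$, the G\aa rding inequality gives
\[
\hbar^{-1}\mathcal N_3\ge(2k_*+1)(b_0-C\hbar)\ge E+\epsilon
\]
for some $\epsilon>0$. Also $\mathcal N_M-\mathcal N_3\in\Psi_3$. Thus, if $u'=\OB(h^r)$, then \eqref{qm} with $M$ large gives $\|u'\|=\OO(h^{r+1})$. By \eqref{interp}, it follows that $u'=\OB(h^{r+1/2})$. By induction, $u'=\OO(h^\infty)$.

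For $k\le k_*$, \eqref{qm} says that $(\Op(\tilde p^{[k]})-\lambda)\varphi_k=\OB(h^\infty)$. Lemma \ref{ell}, applied with $a=p^{[k]}-\tilde p^{[k]}$, gives $(\Op(p^{[k]})-\lambda)\varphi_k=\OO(h^\infty)$. So $(\varphi_k)_{k\le k_*}$ is a quasimode of $B$. The map $\psi\mapsto(\varphi_k)_{k\le k_*}$ preserves the scalar products of these eigenfunctions modulo $\OO(h^\infty)$.

\emph{From $B$ to $\LL$.} Let $\Op(p^{[k]})\varphi=\lambda\varphi$, with $\|\varphi\|=1$ and $\lambda\le E$. Put $\varphi'=\Op(\chi(f_k))\varphi$. Then $\varphi'=\OB(1)$, since the symbol $\chi(f_k)$ has compact support. By Lemma \ref{ell}, $\varphi'=\varphi+\OO(h^\infty)$. Hence $(\Op(p^{[k]})-\lambda)\varphi'=\OB(h^\infty)$, by \eqref{interp}.

We apply Lemma \ref{ell} twice more. With $a=1-\chi_1(X)$, and Lemma \ref{conf}(a), it shows that $\mathsf e_k\otimes\varphi'$ is confined. With $a=\tilde p^{[k]}-p^{[k]}$, it shows that $\mathsf e_k\otimes\varphi'$ satisfies \eqref{qm}. By Proposition \ref{birk}, $u=U^*(\mathsf e_k\otimes\varphi')$ is confined and $(\hL-\hbar\lambda)u=\OO(h^\infty)$.

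Since $u$ is confined, $(1-\chi(b))u$ and $[\hL,\chi(b)]u$ are $\OO(h^\infty)$. So $R^*u=\mathcal G^{-1}(\chi(b)u)$, which is a compactly supported function in $H^2$, satisfies $(\LL-\hbar\lambda)R^*u=\OO(h^\infty)$. Scalar products are again preserved modulo $\OO(h^\infty)$.

\emph{Conclusion.} By \eqref{count}, the number $N_B$ of eigenvalues of $B$ below $(E+E')/2$ is $\OO(h^{-3})$. If $\hbar^{-1}\LL$ had more than $N_B$ eigenvalues below $E$, Lemma \ref{minmax} applied to the first $N_B+1$ of them would give a contradiction for small $\hbar$. So both operators have $\OO(h^{-3})$ eigenvalues below $E$. Lemma \ref{minmax}, applied in both directions, gives $\hbar^{-1}\LL\equiv B$. \qed

\section{Second normal form}\label{sec.2}

\subsection{The action variable of a family of wells}
In this subsection $Y$ ranges over a manifold $\mathcal Y$, possibly with boundary. We write $\{a,a'\}_S=\partial_va\,\partial_sa'-\partial_sa\,\partial_va'$.

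A \emph{family of wells} is a smooth function $f:\mathcal D\to(-\infty,\beta_*)$, on an open subset $\mathcal D$ of $\mathcal Y\times\R^2_S$, with two properties:
\begin{itemize}
\item the set $\{f\le e\}$ is compact for each $e<\beta_*$;
\item whenever its domain is not empty, $f(Y,\cdot)$ has exactly one critical point $S_0(Y)$, which is a non-degenerate minimum.
\end{itemize}
We set $f=+\infty$ outside $\mathcal D$. The next two lemmas form a version, with parameters and on whole sublevel sets, of the isochore Morse lemma of \cite{CV}.

\begin{lemma}\label{action}
Let $e_0(Y)=\min f(Y,\cdot)$, and let $\pi\mathsf J_f(Y,e)$ be the area of $\{f(Y,\cdot)\le e\}$. Then $\mathsf J_f$ is smooth on $\{e_0(Y)\le e<\beta_*\}$, and $\partial_e\mathsf J_f>0$. Hence $I=\mathsf J_f(Y,f)$ is smooth, and $f=G_f(Y,I)$ for a function $G_f(Y,J)$ which is smooth up to $J=0$ and satisfies $\partial_JG_f>0$. For fixed $Y$, the Hamiltonian flow of $I$ is $\pi$-periodic.
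\end{lemma}

\begin{proof}
For $e>e_0(Y)$ the level set is a regular closed curve. So $\mathsf J_f$ is smooth there, and $\pi\partial_e\mathsf J_f$ is the period of the flow of $f$. This also gives the period of $I$.

Near the minimum, the Morse lemma with parameters gives coordinates $\omega$ in which $f=e_0(Y)+|\omega|^2$ and the area form is $\varrho(Y,\omega)\,d\omega$. Then
\[
\mathsf J_f(Y,e)=\frac{e-e_0}{\pi}\int_{|\omega|\le1}\varrho\big(Y,\sqrt{e-e_0}\,\omega\big)\,d\omega .
\]
The integral is a positive, smooth and even function of $\sqrt{e-e_0}$. By Whitney's theorem \cite{Wh}, it is a smooth function of $(Y,e)$.
\end{proof}

We set $G_f=+\infty$ outside its domain. Note that $\{G_f\le e\}$ is compact for $e<\beta_*$, since it is the image of $\{f\le e\}$ under $(Y,I)$. The restriction of $f_k$ to $\{f_k<\beta_*\}$ is a family of wells, by Lemma \ref{lines}. Its function $G_f$ is the restriction of $G_k$ to $\{G_k<\beta_*\}$, as one sees by rescaling $v$ in \eqref{defJ}.

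If a function $I$ has a $\pi$-periodic flow $\phi^\vartheta$, we set
\[
\langle a\rangle=\frac1\pi\int_0^\pi a\circ\phi^\vartheta\,d\vartheta,\qquad
a^\sharp=-\frac1\pi\int_0^\pi\Big(\vartheta-\frac\pi2\Big)\,a\circ\phi^\vartheta\,d\vartheta .
\]
An integration by parts gives
\begin{equation}\label{homol}
\{a^\sharp,I\}_S=a-\langle a\rangle .
\end{equation}
If $I$ is even in $v$, then $v\mapsto-v$ reverses its flow. So $a\mapsto a^\sharp$ exchanges functions even in $v$ and functions odd in $v$.

\begin{lemma}\label{deform}
The function $\Theta(f)$ can be joined to $\Theta(G_f(Y,|S|^2))$ by three successive deformations, each of which solves an equation $\partial_ta_t=\{\tau_t,a_t\}_S$ with $\tau_t(Y,S)$ real, smooth in $(t,Y,S)$ and compactly supported. If $f$ is even in $v$, then $\tau_t$ can be chosen odd in $v$.
\end{lemma}

\begin{proof}
We deform $I$ in three stages.
\begin{enumerate}[(1)]
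\item Put $I_t=I(Y,S+tS_0(Y))$, with $t$ going from $0$ to $1$. After this stage we may assume that $S_0=0$.
\item Put $I_t=t^{-2}I(Y,tS)$, with $t$ going from $1$ to $0$. This is smooth up to $t=0$, where it is a positive quadratic form $\langle Q(Y)S,S\rangle$. Its sublevel set at height $J$ has area $\pi J$, so $\det Q=1$.
\item Put $I_t=\langle Q(Y)^tS,S\rangle$, with $t$ going from $1$ to $0$.
\end{enumerate}
In each stage we work on the open set where $G_f(Y,I_t)<\beta_*$. There $I_t(Y,\cdot)$ has a single critical point, and $\{I_t(Y,\cdot)\le J\}$ is a compact disc of area $\pi J$. So the flow of $I_t$ is $\pi$-periodic. Differentiating this area with respect to $t$ gives $\langle\partial_tI_t\rangle=0$. By \eqref{homol}, the smooth function $\tau_t=(\partial_tI_t)^\sharp$ satisfies $\partial_tI_t=\{\tau_t,I_t\}_S$. Hence $a_t=\Theta(G_f(Y,I_t))$ solves the required equation.

The set $\mathcal C=\{(t,Y,S):G_f(Y,I_t)\le E''\}$ is compact. This is clear in stages (1) and (3). In stage (2), we have $I(Y,tS)=t^2I_t\le I_t$. So on $\mathcal C$ the point $(Y,tS)$ stays in the compact set $\{f\le E''\}$. On that set $I\ge c|S|^2$ for some $c>0$, and therefore $c|S|^2\le I_t$ is bounded on $\mathcal C$.

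Outside $\mathcal C$ we have $a_t=c_\infty$. We may thus multiply $\tau_t$ by a cutoff equal to $1$ near $\mathcal C$. If $f$ is even in $v$, so are all the $I_t$, and an even cutoff leaves $\tau_t$ odd.
\end{proof}

\subsection{Averaging to all orders}

\begin{proposition}\label{average}
Let $f$ be a family of wells with $\mathcal Y=\R^2$, and let $p\in\mathscr S$ satisfy $p_0=\Theta(f)$. There exists a smooth real function $g(Y,J,h)$ on $\R^2\times[0,\infty)\times[0,1]$, equal to $c_\infty$ outside a compact set, such that $g(\cdot,\cdot,0)=\Theta(G_f)$ and
\[
\Op(p)\equiv\bigoplus_{n\ge1}\Opw g\big(\cdot,(2n-1)h,h\big).
\]
If $f$ is even in $v$ and $p$ is reversible, then $g$ can be chosen to be a smooth function of $(Y,J,h^2)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the principal symbol.} We apply Lemma \ref{egorov} to the three Hamiltonians of Lemma \ref{deform}. Modulo $\OO(h^\infty)$, the operator $\Op(p)$ is unitarily equivalent to $\Op(p')$, where $p'\in\mathscr S$ and
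\[
p'_0=\Theta\big(G_f(Y,|S|^2)\big).
\]
In the reversible case, $p'$ is reversible.

\emph{Step 2: the lower order terms.} The open set $\mathcal V=\{p_0'<E'\}$ is invariant under rotations of $S$. On this set $p_0'=G_f(Y,|S|^2)$, and $\partial_JG_f>0$. We construct on $\mathcal V$ a real series $\tau=\sum_{j\ge1}h^j\tau_j$ such that $\exp(\frac ih\ad_\tau)p'$ is radial in $S$. Here the commutators are those of the product $\#$ of the appendix.

Suppose that $\tau_1,\dots,\tau_{j-1}$ have been chosen so that the coefficients of order less than $j$ are radial. Let $r_j$ be the coefficient of order $j$ obtained with these terms. By \eqref{bracket}, adding $h^j\tau_j$ leaves the lower coefficients unchanged, and replaces $r_j$ by
\[
r_j+\partial_JG_f(Y,|S|^2)\,\{\tau_j,|S|^2\}_S .
\]
We choose $\tau_j=-r_j^\sharp/\partial_JG_f$, where $\sharp$ refers to the flow of $|S|^2$. By \eqref{homol}, the new coefficient is $\langle r_j\rangle$, which is radial. In the reversible case, we see by induction that $r_j$ has parity $(-1)^j$ in $v$ and that $\tau_j$ has parity $(-1)^{j+1}$.

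We now apply Lemma \ref{egorov} with the time-independent Hamiltonian $\chi(p_0')\tau$. It gives $p''\in\mathscr S$ with $p_0''=p_0'$, such that $\Op(p'')$ is unitarily equivalent to $\Op(p')$ modulo $\OO(h^\infty)$. The series $p''$ is radial on $\{p_0'<E+2\epsilon\}$ for some $\epsilon>0$.

Multiply the coefficients $p_j''$, $j\ge1$, by a function of $p_0'$ which equals $1$ on $\{p_0'\le E+\epsilon/2\}$ and $0$ on $\{p_0'\ge E+\epsilon\}$. The resulting series $p'''$ is radial everywhere, and $\Op(p''')\equiv\Op(p'')$ by Corollary \ref{glue}. By Whitney's theorem, its coefficients are smooth functions of $(Y,|S|^2)$. In the reversible case, the coefficients of odd order are both radial and odd in $v$, so they vanish.

\emph{Step 3: diagonalization.} Lemma \ref{radial}, applied to $p'''$, gives the function $g$.
\end{proof}

\subsection{Spectral reduction to the second normal form}
We apply Proposition \ref{average} to $f=f_k$ and $p=p^{[k]}$. The function $f_k$ is even in $v$, and $p^{[k]}$ is reversible. So $g(Y,J,h)=M_k(Y,J,h^2)$ with $M_k$ smooth, and $M_k(\cdot,\cdot,0)=\Theta(G_k)$. This proves Theorem \ref{T2}.

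\section{Third normal form}\label{sec.3}

\subsection{Spectral reduction to the third normal form}
The proof of Proposition \ref{average} also applies when $Y$ is not quantized but is a parameter in $\mathcal Y=[0,\infty)$. Indeed, Lemmas \ref{action} and \ref{deform} allow this parameter space, and the only change in the appendix is that the term $h^2\Pi_Y$ disappears from \eqref{product}. All symbols are smooth in the parameter and constant outside a compact set, so all estimates are uniform. In this setting $\Op(p)$ is an ordinary $h$-pseudodifferential operator on $L^2(\R)$. The conclusion becomes
\begin{equation}\label{param}
\Op^w_h\big(p(Y,\cdot)\big)\equiv\operatorname{diag}\big(g(Y,(2n-1)h,h)\big)_{n\ge1},\qquad\text{uniformly in }Y\in\mathcal Y .
\end{equation}

We use \eqref{param} with $(h,S,Y)$ replaced by $(\hbar,Y,J)$. By Assumption \ref{H3}, the restriction of $G_k$ to $\{G_k<\beta_*\}$ is a family of wells in the variable $Y\in\R^2$, with parameter $J\ge0$. By \eqref{defE}, the function that Lemma \ref{action} associates with it is the restriction of $\EE_k$ to $\{\EE_k<\beta_*\}$. The function $M_k$ is a Borel sum of a series in $\hbar$ with principal term $\Theta(G_k)$. So \eqref{param} is the statement of Theorem \ref{T3}.

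\subsection{Proof of Proposition \ref{scope}}
(a) Since $\nabla b(q_0)=0$, we have $b''(q_0)=\Hess_{q_0}b\,(\bb,\bb)=2\sigma>0$. The set $\Omega$ shrinks to $q_0$ as $\beta_*\to b_0$, so Assumption \ref{H2} holds for $\beta_*$ close to $b_0$. The function $G$ is then smooth, and $G(\cdot,0)=b_{|\Gamma}$ has a positive definite Hessian at $q_0$. So, in a chart, $G(\cdot,J)$ is strongly convex on a fixed ball around $q_0$ for all small $J$.

Lowering $\beta_*$ restricts $G$ to a smaller domain, which shrinks to $(q_0,0)$. Thus, for $\beta_*$ close to $b_0$, the function $G(\cdot,J)$ has at most one critical point, and it is a non-degenerate minimum. Such a point exists when the domain is not empty, because the sublevel sets are compact. This is Assumption \ref{H3}.

The area of a small ellipse gives $\partial_J\EE(0,0)=(b''(q_0)/2)^{1/2}=\sigma^{1/2}$. In the same way $\partial_\Phi\EE(0,0)=\frac12(\det\Hess_Yb)^{1/2}$. In the coordinates $(Y,s)$, the Hessian of $b$ at $q_0$ is block diagonal, because $\partial_sb(Y,0)=0$. Its determinant is $b_0^{-2}\det\Hess_{q_0}b$, because $dY\,ds=b\,dq$. Dividing by $b''(q_0)$ gives $\det\Hess_Yb=\theta^2$.

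(b) Put $\mathsf c=\cosh(\varepsilon q_3)$ and $\rho=\mathsf c\,(e^{r^2/2}-1)$. The field has no azimuthal component, $\rho$ is constant on field lines, and
\[
B_3=\mathsf c\,e^{r^2/2}=\mathsf c+\rho,\qquad
B_r^2=\varepsilon^2\,\frac{(1-\mathsf c^{-2})\,\rho^2}{2\log(1+\rho/\mathsf c)} .
\]
We have $b\ge B_3\to\infty$ at infinity, and $|\nabla\bB|\le C(1+r)B_3\le C'b^{3/2}$. So Assumption \ref{H1} holds, with $b_0=1$. For fixed $\rho$, the function $b^2=B_3^2+B_r^2$ is smooth in $\mathsf c\ge1$ and has a positive derivative. So Assumption \ref{H2} holds, with $\Gamma=\Omega\cap\{q_3=0\}$.

We now differentiate in $\rho$ with $q_3$ fixed. The derivative of $t^2/(2\log(1+t))$ lies between $0$ and $1+t$. Hence $0\le\partial_\rho B_r^2\le\varepsilon^2B_3$. It follows that
\[
\partial_\rho b\ge\frac{B_3}{b},\qquad\partial_\rho\log\frac b{B_3}\le\frac{\varepsilon^2B_3}{2b^2}.
\]
Since $ds=(b/B_3)\,dq_3$, we have $\mathsf J=\frac2\pi\int(e-b)_+^{1/2}\,(b/B_3)\,dq_3$. Where $b<e$, the logarithmic derivative of the integrand with respect to $\rho$ is at most
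\[
\frac{B_3}{2b^2}\Big(\varepsilon^2-\frac b{e-b}\Big).
\]
This is negative if $e<1+\varepsilon^{-2}$, since $b\ge1$. Therefore $\partial_\rho G>0$ for $J>0$, while $G=1+\rho$ for $J=0$. On $\Gamma$, the only critical point of $\rho$ is a non-degenerate minimum at $r=0$. So Assumption \ref{H3} holds. \qed

\appendix
\section{Quantization with two Planck constants}

We have $\Op(a)=\Op^w_h\big(a(y,h\tilde\eta,s,v)\big)$, where $\tilde\eta$ is the variable dual to $y$ in the $h$-quantization. The substitution $\eta=h\tilde\eta$ maps bounded subsets of $S(\langle v\rangle^m)$ to bounded subsets. So the composition theorem and the Calder\'on--Vaillancourt theorem \cite[Chapter 4]{Zw} apply. The product $\Op(a)\Op(a')$ has the expansion
\begin{equation}\label{product}
a\#a'=\exp\Big(\frac1{2i}\big(h\Pi_S+h^2\Pi_Y\big)\Big)(a\otimes a')\Big|_{\mathrm{diagonal}},
\end{equation}
where $\Pi_S$ and $\Pi_Y$ are the Poisson bivectors in $S$ and in $Y$. For bounded symbols, the remainder at order $M$ is $\OO(h^M)$ in norm. For symbols in the classes $S(\langle v\rangle^m)$, it maps $\OB(1)$ into $\OB(h^M)$. In particular,
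\begin{equation}\label{bracket}
\tfrac ih[a,a']_\#=\{a,a'\}_S+\OO(h),
\end{equation}
and this bracket is real when $a$ and $a'$ are real. The substitution $\iota:(v,h)\mapsto(-v,-h)$ is an automorphism of $\#$. The reversible series are its fixed points.

For $p\in\mathscr S$, the square of the Hilbert--Schmidt norm of $\Op(p)-c_\infty$ is $\OO(h^{-3})$. Hence, for fixed $e<c_\infty$, the spectrum of $\Op(p)$ below $e$ is discrete and
\begin{equation}\label{count}
\mathsf N(\Op(p),e)=\OO(h^{-3}).
\end{equation}

\begin{lemma}\label{minmax}
Let $B$ be self-adjoint and bounded below. Let $\lambda_1\le\dots\le\lambda_N$ be uniformly bounded, with $N=\OO(h^{-C})$. Suppose that there are $u_j$ in the domain of $B$ such that, uniformly,
\[
\langle u_i,u_j\rangle=\delta_{ij}+\OO(h^\infty),\qquad(B-\lambda_j)u_j=\OO(h^\infty).
\]
Then $\mu_j(B)\le\lambda_j+\OO(h^\infty)$, uniformly for $j\le N$.
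\end{lemma}

\begin{proof}
The span of $u_1,\dots,u_j$ has dimension $j$. On it, the Rayleigh quotient of $B$ is at most $\lambda_j+N\OO(h^\infty)$.
\end{proof}

For a series $a$ with coefficients $a_j\in S(\langle v\rangle^{m_j})$, the notation $\Op(a)\varphi=\OB(h^\infty)$ means that, for every $M$, the sum of the terms of order less than $M$ maps $\varphi$ to $\OB(h^M)$.

\begin{lemma}\label{ell}
Let $p$ be an element of $\mathscr S$, or one of the series \eqref{ptilde}. Let $a$ be a series with coefficients $a_j\in S(\langle v\rangle^{m_j})$, all vanishing in a fixed neighbourhood of $\{p_0\le E\}$. Let $\lambda\le E$ stay bounded. If $\varphi=\OB(1)$ and $(\Op(p)-\lambda)\varphi=\OB(h^\infty)$, then $\Op(a)\varphi=\OB(h^\infty)$. If $p\in\mathscr S$ and all $m_j=0$, the same holds with $L^2$ estimates in place of $\OB$.
\end{lemma}

\begin{proof}
Outside the neighbourhood we have $p_0-\lambda\ge\epsilon$ if $p\in\mathscr S$, and $p_0-\lambda\ge\epsilon\langle v\rangle^2$ in the other case, for some $\epsilon>0$. By successive divisions by $p_0-\lambda$, we solve $a=r_\lambda\#(p-\lambda)$ order by order. The coefficients of $r_\lambda$ are bounded in classes $S(\langle v\rangle^{m'_j})$, uniformly in $\lambda$. We can take $m_j'=0$ if $p\in\mathscr S$ and all $m_j=0$. It remains to apply the truncations of $\Op(r_\lambda)$ to $(\Op(p)-\lambda)\varphi$.
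\end{proof}

\begin{corollary}\label{glue}
If $p,p'\in\mathscr S$ satisfy $p_0=p_0'$ and coincide near $\{p_0\le E\}$, then $\Op(p)\equiv\Op(p')$.
\end{corollary}

\begin{proof}
By Lemma \ref{ell}, the eigenfunctions of either operator with eigenvalue at most $E$ are quasimodes of the other. We conclude with \eqref{count} and Lemma \ref{minmax}.
\end{proof}

The next lemma is an Egorov theorem in which $Y$ is frozen at leading order.

\begin{lemma}\label{egorov}
Let $p\in\mathscr S$. Let $\tau_t=\sum_jh^j\tau_{t,j}$ be a real series, smooth in $t\in[0,1]$ and supported in a fixed compact set. Then the problem
\[
\partial_tp^t=\tfrac ih[\tau_t,p^t]_\#,\qquad p^0=p,
\]
has a unique formal solution, and $p^t\in\mathscr S$. Its principal term solves $\partial_tp_0^t=\{\tau_{t,0},p_0^t\}_S$. There are unitary operators $V_t$ such that
\[
V_t\Op(p)V_t^*=\Op(p^t)+\OO(h^\infty).
\]
If $\iota p=p$ and $\iota\tau_t=-\tau_t$, then $\iota p^t=p^t$.
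\end{lemma}

\begin{proof}
By \eqref{bracket}, the equation at order $j$ is a transport equation for $p^t_j$ along the Hamiltonian field of $\tau_{t,0}$ in the variable $S$. Its source term depends only on the coefficients of lower order. These equations have unique smooth real solutions, which do not depend on $t$ outside the support of $\tau$.

Take Borel sums that are smooth in $t$, and let $V_t$ solve $\partial_tV_t=\frac ih\Op(\tau_t)V_t$ with $V_0=1$. Then $\partial_t\big(V_t^*\Op(p^t)V_t\big)=\OO(h^\infty)$ in norm, and we integrate in $t$. Under the parity assumptions, $\iota p^t$ solves the same problem as $p^t$, so the two are equal.
\end{proof}

\begin{lemma}\label{radial}
Let $p=\sum_jh^ja_j(Y,|S|^2)\in\mathscr S$, with $a_j$ smooth. There exists a smooth real function $g(Y,J,h)$, equal to $c_\infty$ outside a compact set, such that $g(\cdot,\cdot,0)=a_0$ and
\[
\Op(p)\equiv\bigoplus_{n\ge1}\Opw g\big(\cdot,(2n-1)h,h\big).
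\]
If $p$ contains only even powers of $h$, then $g$ can be chosen to be a smooth function of $(Y,J,h^2)$.
\end{lemma}

\begin{proof}
Let $a(Y,J,h)$ be a smooth Borel sum of $\sum_jh^ja_j-c_\infty$, extended to $J<0$ with compact support. Let $\hat a$ be its Fourier transform in $J$, and put $\mathcal J_h=h^2D_s^2+s^2$. Mehler's formula \cite{Ho} reads
\[
\Op_h^w\big(e^{it|S|^2}\big)=(1+h^2t^2)^{-1/2}\exp\big(ih^{-1}\arctan(ht)\,\mathcal J_h\big).
\]
So $\Op(p)$ commutes with $\mathcal J_h$. On the eigenspace of $\mathcal J_h$ for the eigenvalue $J_n=(2n-1)h$, it acts as $c_\infty+\Opw a^\star(\cdot,J_n,h)$, where
\[
a^\star(Y,J,h)=\frac1{2\pi}\int\hat a(Y,t,h)\,(1+h^2t^2)^{-1/2}\,e^{iJ\arctan(ht)/h}\,dt .
\]
The function $a^\star$ is real, smooth, and compactly supported in $Y$. Expanding the integrand gives $a^\star\sim\sum_jh^{2j}D_ja$, locally uniformly in $J$ and with all derivatives. Here $D_0=1$, and the $D_j$ are differential operators in $J$. The coefficients of this expansion are supported in a fixed compact set. We let $g-c_\infty$ be a compactly supported Borel sum of it. If $p$ is a series in $h^2$, so is this expansion.

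For $J_n$ in any bounded interval, the $n$-th blocks of the two operators differ by $\OO(h^\infty)$ in norm, uniformly. Moreover $\mathcal J_h(\Op(p)-c_\infty)$ is uniformly bounded, so $\|\Opw a^\star(\cdot,J_n,h)\|\le C/J_n$. Hence, when $J_n$ exceeds a fixed constant, neither block has spectrum below $E$. The lemma follows.
\end{proof}

\end{document}
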